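\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[authoryear,round]{natbib}
\newtheorem*{define}{Definition}
\newtheorem*{cited}{Theorem}
\newtheorem{propos}{Proposition}
\newtheorem{assume}{Assumption}
\newtheorem{result}{Result}
\newtheorem{lemm}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rs}{\mathcal{R}_s}
\newcommand{\Ra}{\mathcal{R}_a}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\avg}{avg}

\begin{document}

\title{\Large Private Labels and Optimal Symmetric Rendezvous\\ in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two indistinguishable players move on a plane or a flat torus and meet once they are within distance $r$. Both must follow the same randomised strategy. This paper determines their least expected meeting time to first order as $r\to0$, provided their frames agree up to a finite group. The answer is the value of a variational problem in which overlap at the scale of $r$ is ignored. For a uniform start on a torus, or a displacement uniform on a disc, of area $A$, it equals $\pi A/(16r)$. In the plane with a common compass, being indistinguishable multiplies the meeting time by a factor between $\pi/2$ and $2$, and both ends occur. The strategies let each player draw a private label, and use near-perfect hypergraph matchings to make all pairs of labels search efficiently at once.
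\end{abstract}

\newpage

\section{Introduction}

Two people who have lost each other can search much more efficiently if they have agreed on who does what.%
\footnote{The question goes back to the parachutists of \citet{schelling} and to Alpern's astronauts on a featureless sphere. See \citet{alpern95} for the general formulation, \citet{alperngal} for a survey, and \citet{alpern13} for open problems.}
If they have not, they must adopt the same strategy and rely on private randomness to tell them apart. This is the symmetric rendezvous problem. It has proved hard even in the simplest spaces. On $n$ unlabelled locations, the optimum is known for $n=2$ \citep{aw90} and $n=3$ \citep{weber12}, and the classical strategy is suboptimal for every larger $n$ \citep{cfk26}. On the line, the value has only recently been located, by computer, near $4.25067$ \citep{georgiou26}. On the unit circle it is known to lie between $0.657$ and $0.724$ \citep{du26}.

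Much less is known in two dimensions, where the problem was first raised. \citet{af01} study planar problems with finitely many possible displacements or a known initial distance, and \citet{ab06} study the role of a shared orientation on the planar lattice. For the sphere, there are upper bounds.%
\footnote{See the account in \citet{du26} of work by Henrichsen, Parente, Wierman and Zhao.}
Since \citet{gal79}, search problems in two dimensions have usually been solved in the limit of a small detection radius $r$. To our knowledge, no symmetric rendezvous value has been determined in this limit for an unlabelled surface. The present paper does so for the plane and for all flat tori, when the frames of the players agree up to a finite group of rotations and reflections. This includes players with a compass, players who share only the axes of a street grid, and a torus with its full isometry group. It does not include the sphere.

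For any bounded, compactly supported density of the initial displacement, $2r$ times the optimal expected meeting time converges to the value of a variational problem that does not involve $r$. We solve this problem in several natural cases. If the players start uniformly on a torus of area $A$, the optimal time is asymptotic to $\pi A/(16r)$. If they land in the plane with a displacement uniform on a disc of radius $R$, it is asymptotic to $\pi^2R^2/(16r)$. In both cases, this is $\pi/2$ times what distinguishable players with a compass need. For comparison, repeatedly tossing a coin for the two roles costs a factor of $3$. If the players have a compass and know their distance approximately, but nothing about the direction, the optimal factor is $\sqrt3$. With a compass, it is never more than $2$.

The main idea is to separate two sources of waste. The first is that identical players sometimes move in similar directions. Their mean relative speed is at most $4/\pi$, whereas distinguishable players can reach $2$. The second is that their relative path may return to places it has already visited. It turns out that the second can be removed at the scale of $r$. Each player draws one of $m$ labels and follows a path attached to it. This use of labels is the idea behind the rendezvous codes of \citet{dhmr}, which is the closest earlier work. The difficulty here is that the differences of the $m$ paths must all be nearly perfect space-filling curves, although they move at different speeds and in different directions. We choose an independent random tiling for every pair of labels, and then fit the paths to all tilings at once with the matching theorem of \citet{kahn96}.

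Section \ref{sec:model} sets out the game and the variational problem. Section \ref{sec:results} shows that they have the same limiting value and computes it in the cases above. Section \ref{sec:discuss} comments on the assumptions. Proofs are collected in Appendix \ref{app:proofs}, and Appendix \ref{app:add} treats distinguishable players.

\section{The Model}\label{sec:model}

The search space $M$ is the plane $\R^2$ or a flat torus $\R^2/\Lambda$, where $\Lambda$ is a lattice. The area of a set $E$ is $|E|$. Player 1 starts at the origin and player 2 at a random point $Z$ with density $\rho$. We write $\rho(E)=\int_E\rho$. Each player describes movements in a private frame. The frames $\gamma_1,\gamma_2$ are drawn uniformly from a group $\Gamma\subset O(2)$, independently of each other and of $Z$.

\begin{assume}\label{as:group}
$\Gamma$ is finite. If $M$ is a torus, $\Gamma$ preserves $\Lambda$.
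\end{assume}

\begin{assume}\label{as:density}
$\rho$ is bounded, has compact support, and is invariant under $\Gamma$ and under $z\mapsto-z$.
\end{assume}

The last condition says that the players are placed symmetrically. If $\Gamma$ is trivial, we say that they have a \emph{common compass}.

\medskip\noindent\textbf{Strategies.} A \emph{path} is a $1$-Lipschitz map $x:[0,\infty)\to\R^2$ with $x(0)=0$. A \emph{strategy} is a Borel probability distribution over paths. The players start at the same time and observe nothing until they meet. If they follow $x$ and $y$, their \emph{relative path} is $d=\gamma_1x-\gamma_2y$, viewed in $M$, and they meet at
\[
\tau=\inf\{\sigma\ge0:\operatorname{dist}(d(\sigma),Z)\le r\}.
\]

\begin{define}[Rendezvous values]
The symmetric value $\Rs(r)$ is the infimum of $\E\tau$ when $x$ and $y$ are drawn independently from the same strategy. The asymmetric value $\Ra(r)$ is the infimum when the two strategies may differ.
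\end{define}

A relative path sweeps a strip of width $2r$. We therefore work with \emph{scaled time} $t=2r\sigma$, in which unit relative speed sweeps area at unit rate.

\medskip\noindent\textbf{Lotteries.} Let $B$ be the closed unit disc of velocities. A \emph{lottery} is a $\Gamma$-invariant Borel probability measure $\nu$ on $M\times B$. It describes where a player is and how that player is moving. If both players draw from $\nu$, the rate at which they sweep a set $E$ of displacements is
\[
H_\nu(E)=\iint \mathbf 1_E(p-p')\,|v-v'|\;d\nu(p,v)\,d\nu(p',v').
\]

\begin{define}[Plan]
A plan is a measurable family of lotteries $(\nu_t)_{t\ge0}$ such that, for every $t$, the measure $\int_0^tH_{\nu_{t'}}dt'$ has a density $c_t$. Its failure function is
\[
u(t)=\int_M\rho(z)\,\bigl(1-c_t(z)\bigr)^+dz .
\]
The relaxed value $V$ is the infimum of $\int_0^\infty u(t)\,dt$ over all plans.
\end{define}

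A plan is optimistic in two ways. The players may change position instantly, and sweeping near $z$ is never wasted until the accumulated effort $c_t(z)$ reaches one. The only trace of symmetry is that both players draw from the same lottery.

\medskip\noindent\textbf{Benchmark.} Put
\[
\Psi(t)=1-\max\{\rho(E):|E|\le t\},\qquad I=\int_0^\infty\Psi(t)\,dt .
\]
Thus $I$ is the expected scaled time that a single searcher needs when sweeping the most likely places first. With a common compass, $2r\Ra(r)\to I/2$ (Result \ref{res:asym}). If $\rho$ is uniform on a set of area $A$, then $I=A/2$.

\section{Results}\label{sec:results}

We first show that no strategy does better than a plan. We then show that every plan can be carried out, which is the main step. Finally, we solve the relaxed problem for particular densities.

\subsection{Plans \& lower bounds}

Independent draws from one lottery cannot always produce opposite velocities. Lemma \ref{lem:speed} gives the exact limit.%
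\footnote{Both halves of the lemma are classical. The mean relative speed under random headings appears in \citet{koopman}, and the maximisation of mean distance in \citet{bjorck}. A short proof is included.}

\begin{lemm}\label{lem:speed}
Every lottery satisfies $H_\nu(M)\le4/\pi$, with equality if the velocity is uniform on the unit circle.
\end{lemm}

Since $\int\rho\min\{1,c\}\le1-\Psi(\int c)$ for every function $c\ge0$, each plan has
\begin{equation}\label{eq:basic}
u(t)\ge\Psi(4t/\pi),\qquad\text{and hence}\qquad V\ge\tfrac{\pi}{4}I .
\end{equation}
A strategy defines a plan by recording the position and velocity of a player at each time, with the position slightly blurred. This plan does essentially at least as well.

\begin{lemm}\label{lem:lower}
Let $T,\varepsilon>0$. If $r$ is small enough, then for every strategy there is a plan with $u(t)\le\Prob(2r\tau>t)+\varepsilon$ for all $t\le T$.
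\end{lemm}

\subsection{Labels \& coordination}

The converse is less obvious. If the players simply redraw their positions from $\nu_t$ now and then, their strips cross at random. One should then expect a fraction $e^{-c_t}$ to remain unswept, not $(1-c_t)^+$. A single draw of a label avoids this loss.

\begin{lemm}\label{lem:upper}
Fix a plan and $T,\varepsilon>0$. There is an $m$ such that, for all small $r$, some strategy that chooses uniformly from a list of $m$ paths has $\Prob(2r\tau>t)\le u(t)+\varepsilon$ for all $t\le T$.
\end{lemm}

The construction can be described informally as follows. All $m$ paths make short straight strokes at the same times. For each pair of labels and each relative frame, we decide in advance which thin rectangles are to be swept. These rectangles fit together without gaps in small cells of $M$. A simultaneous stroke is useful if it sweeps one of the chosen rectangles for \emph{every} pair. The useful strokes are the edges of a hypergraph whose vertices are the rectangles, and we need a matching that covers almost all vertices.

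The positions of the pairs are linked. For instance, the displacements between three labels sum to zero. Regular tilings could therefore be incompatible. Independent random tilings are not: they make the weighted hypergraph almost regular, with small codegrees. This suffices for a near-perfect matching. Travel between strokes is negligible, because the number of strokes grows as $r\to0$ while their length stays fixed.

Lemmas \ref{lem:lower} and \ref{lem:upper} together give the general answer.

\begin{propos}\label{prop:limit}
Under Assumptions \ref{as:group} and \ref{as:density}, $V$ is finite and $\lim_{r\to0}2r\,\Rs(r)=V$.
\end{propos}

\subsection{Exact values}

On a torus with a uniform start, the players can reach the speed $4/\pi$ by choosing position and heading independently and uniformly. In the plane this fails, because the difference of two independent uniform points of a region is not uniform. Instead, each player should go to a random point of a circle around the starting point and move radially. The players then have a high relative speed exactly when they are far from their original relative position. A suitable schedule for the radius of the circle spreads the effort evenly over a disc.

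\begin{propos}\label{prop:uniform}
Suppose $\rho$ is uniform on a flat torus of area $A$, or on a disc of area $A$ centred at the origin of the plane. Then, whatever the finite group $\Gamma$,
\[
\Rs(r)=(1+o(1))\,\frac{\pi A}{16\,r}.
\]
For each $t\ge0$, the greatest probability of meeting by time $t/(2r)$ tends to $\min\{1,4t/(\pi A)\}$. One family of strategies attains this limit for all $t$ simultaneously.
\end{propos}

In particular, identical players can meet with probability tending to one by time $\pi A/(8r)$, and not by any fixed fraction of that time.

Other densities can make the speed $4/\pi$ useless, since it matters where the sweeping takes place. With a common compass, define the \emph{price of symmetry}
\[
\mathcal P=\lim_{r\to0}\Rs(r)/\Ra(r)=2V/I .
\]

\begin{propos}\label{prop:price}
Suppose $M=\R^2$ and the players have a common compass.
\begin{enumerate}[label=(\roman*)]
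\item For every $\rho$, we have $\pi/2\le\mathcal P\le2$. If $\rho$ is uniform on a disc, then $\mathcal P=\pi/2$.
\item If $\rho$ is supported in $\{a\le|z_1|\le b\}$ with $0<a<b<2a$, then $\mathcal P=2$.
\item If $\rho$ is invariant under rotation by $\pi/3$, then $\mathcal P\le\sqrt3$. If it is also supported in an annulus $\{a\le|z|\le b\}$ with $0<a<b<\sqrt2\,a$, then $\mathcal P=\sqrt3$.
\end{enumerate}
\end{propos}

In case (ii), the best lotteries have two equally likely outcomes with opposite velocities. In case (iii), they have three, placed at the corners of an equilateral triangle and with headings $120$ degrees apart. More outcomes do not help, because no four points of the plane have all their mutual distances in such a thin annulus.

\section{Discussion}\label{sec:discuss}

\noindent\textbf{Labels \& randomness.} The number of labels in Lemma \ref{lem:upper} depends on the accuracy but not on $r$. A bounded number of private coin tosses is thus enough to approach the optimal distribution of the meeting time. Further tosses are needed only to keep the expectation finite in the rare event of failure. The random tilings are a device of the proof. One realisation is fixed and written into the common strategy, so the players share no randomness. The proof gives no useful rate of convergence.

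\medskip\noindent\textbf{Compasses \& the sphere.} In Proposition \ref{prop:uniform}, the value does not depend on $\Gamma$. Identical players gain nothing, to first order, from turning a shared set of axes into a compass. Distinguishable players do gain, as Results \ref{res:asym} and \ref{res:sign} show. A similar indifference to orientation was found by \citet{weber12} on three locations.

The finiteness of $\Gamma$ is essential to our argument, because each relative frame needs its own tiling and the hypergraph must have edges of bounded size. If the relative frame can be any rotation, the construction does not apply. This is the situation of parachutists with no shared direction at all, and of the astronauts on the sphere. Their expected meeting times are not determined here. The restriction to two dimensions also matters, since we use the fact that the strips swept by a disc can tile.

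\appendix

\section{Proofs}\label{app:proofs}

We use the standard bound that the $r$-neighbourhood of a curve of length $a$ has area at most
\begin{equation}\label{eq:tube}
2ra+\pi r^2 .
\end{equation}
For a polygon, each new segment adds at most $2r$ times its length, because the disc around its first endpoint is already counted. The general case follows by inscribing polygons, and projection to a torus does not increase area.

Throughout, $\zeta$ is a smooth radial probability density on $\R^2$ with compact support, and $\eta$ is the density on $M$ of the difference of two independent draws from $\zeta$. Thus $\eta$ is even, bounded and Lipschitz. By concentrating $\zeta$, we can make $\|\rho*\eta-\rho\|_1$ as small as we wish.

\begin{proof}[\textbf{Proof of Lemma \ref{lem:speed}}]
Replace each of the two velocities, independently, by a random point of the unit circle whose conditional mean is that velocity. By Jensen's inequality, this does not decrease $\E|v-v'|$. For independent and identically distributed angles $\phi,\phi'$, the Fourier series of $2|\sin(\phi/2)|$ gives
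\[
\E|e^{i\phi}-e^{i\phi'}|=\frac4\pi-\frac8\pi\sum_{n\ge1}\frac{|\E e^{in\phi}|^2}{4n^2-1}.
\]
This is at most $4/\pi$, with equality for uniform angles.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:lower}}]
Choose $\zeta$ with $\|\rho*\eta-\rho\|_1\le\varepsilon/2$. Given a strategy, let $\nu_t$ be the law of
\[
\bigl(\gamma_1x(t/2r)+\xi,\ \gamma_1x'(t/2r)\bigr),
\]
where $\xi$ is an independent draw from $\zeta$, and $x'=0$ where the derivative does not exist. This is a plan, with
\[
c_t(z)=2r\,\E\int_0^{t/2r}\eta(z-d(\sigma))\,|d'(\sigma)|\,d\sigma .
\]
Fix $t\le T$, and let $S$ be the closed $r$-neighbourhood of $d([0,t/2r])$. This curve has length at most $T/r$. Cut it into at most $Tr^{-3/2}+1$ arcs of length at most $\sqrt r$. On the neighbourhood of each arc, $\eta(z-\cdot)$ varies by $O(\sqrt r)$. Applying \eqref{eq:tube} to each arc and summing yields
\[
(\mathbf 1_S*\eta)(z)\le2r\int_0^{t/2r}\eta(z-d(\sigma))\,|d'(\sigma)|\,d\sigma+O(\sqrt r),
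\]
with a constant that depends only on $T$ and $\eta$. Also $\mathbf 1_S*\eta\le1$. Therefore
\[
\Prob(2r\tau\le t)=\E\,\rho(S)\le\int\rho\;\E(\mathbf 1_S*\eta)+\frac\varepsilon2\le\int\rho\min\{1,c_t\}+\frac\varepsilon2+O(\sqrt r).
\]
The last integral equals $1-u(t)$.
\end{proof}

The proof of Lemma \ref{lem:upper} takes some preparation. Call a plan \emph{simple} on $[0,T]$ if there are a density $\zeta$, a finite $\Gamma$-invariant set $F\subset M\times B$, and a division of $[0,T]$ into \emph{phases} of equal length, with the following property. During each phase, $\nu_t$ is the law of $(q+\xi,v)$, where $(q,v)$ has a fixed $\Gamma$-invariant distribution on $F$ and $\xi$ is an independent draw from $\zeta$.

\begin{lemm}\label{lem:simple}
For every plan and all $T,\varepsilon>0$, there is a plan that is simple on $[0,T]$ and whose failure function is at most $u+\varepsilon$ there.
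\end{lemm}

\begin{proof}
Adding $\xi$ to the positions replaces $c_t$ by $c_t*\eta$. By convexity,
\[
\int\rho\,(1-c_t*\eta)^+\le\int(\rho*\eta)(1-c_t)^+\le u(t)+\|\rho*\eta-\rho\|_1 .
\]
Fix $\zeta$ so that the last term is at most $\varepsilon/3$. The blurred lottery at time $t$ has sweep density
\[
g_t(z)=\iint\eta(z-p+p')\,|v-v'|\,d\nu_t\,d\nu_t .
\]
Any further change alters the failure function on $[0,T]$ by at most the resulting change of $g$ in $L^1(\rho(z)\,dz\,dt)$.

Take increasing finite $\Gamma$-invariant sets $F_n$ whose union is dense in $M\times B$. Before blurring, move $(p,v)$ to a uniformly chosen nearest point of $F_n$. This preserves $\Gamma$-invariance. The integrand above is bounded and continuous, so for large $n$ the change is at most $\varepsilon/3$ by bounded convergence.

We now have a measurable function from $[0,T]$ to probability vectors on $F_n$. Its averages over equal subintervals converge to it in $L^1$. The density $g_t(z)$ is a Lipschitz function of the probability vector, uniformly in $z$. Short enough phases thus cost at most another $\varepsilon/3$.
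\end{proof}

A \emph{fractional matching} of a finite hypergraph assigns weights $\omega(e)\ge0$ to its edges so that the edges containing any one vertex have total weight at most one. The \emph{codegree} of two distinct vertices is the total weight of the edges containing both. We need the following form of the Frankl--R\"odl--Pippenger theorem.

\begin{cited}[\citealp{kahn96}]
For every integer $K$ and every $\beta>0$, there is a $\beta'>0$ with the following property. If a $K$-uniform hypergraph has a fractional matching $\omega$ with all codegrees at most $\beta'$, then it has a matching with at least $(1-\beta)\sum_e\omega(e)$ edges.
\end{cited}

\noindent\textbf{Channels \& jobs.} Fix a simple plan, an integer $m\ge2$ and $\delta\in(0,1)$. Subdividing phases if necessary, let their length $\Delta$ satisfy $2\Delta\|\eta\|_\infty\le1$. A \emph{channel} is a triple $k=(i,j,\gamma)$ with $1\le i<j\le m$ and $\gamma\in\Gamma$. For a configuration $p\in M^m$, write $D_k(p)=p_i-\gamma p_j$.

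A \emph{job} consists of a phase and a tuple $((q_1,v_1),\dots,(q_m,v_m))\in F^m$ that has positive probability under independent draws from the distribution of that phase. Its \emph{duration} $h$ is $\Delta$ times this probability. Its \emph{anchor law} $\Pi$ is the law of $(q_1+\xi_1,\dots,q_m+\xi_m)$, with independent $\xi_i$ drawn from $\zeta$. In channel $k=(i,j,\gamma)$, the job has relative velocity $w_k=v_i-\gamma v_j$, and $D_k$ has density
\[
f_k(z)=\eta(z-q_i+\gamma q_j)
\]
under $\Pi$. List the jobs phase by phase. The durations within a phase sum to $\Delta$. By $\Gamma$-invariance, for every channel $k$ and every $n$,
\begin{equation}\label{eq:sum}
\sum_{\text{jobs of the first $n$ phases}}h\,|w_k|\,f_k=c_{n\Delta}.
\end{equation}

\medskip\noindent\textbf{Random tilings.} Let $s$ be the reciprocal of a large integer, put $\ell=s^2$, and suppose $r\le\ell/2$. Divide $M$ into congruent parallelograms, called \emph{cells}, along the lattice $s\Lambda$. In the plane, take $\Lambda=\mathbb Z^2$. For a cell $Q$, let $Q^\circ$ consist of its points at distance more than $3\ell$ from its boundary. Then $|Q\setminus Q^\circ|=O(s)|Q|$. For each job, put
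\[
\alpha_k(Q)=h\,|w_k|\,\avg_Qf_k\le1 .
\]

For each pair $(k,Q)$, lay arcs of these lengths end to end around the circle $\R/\mathbb Z$, in the order of the jobs. Pick a uniform point of this circle, independently for all pairs $(k,Q)$. In channel $k$, the cell $Q$ is \emph{given} to every job whose arc contains that point. A particular job receives it with probability $\alpha_k(Q)$. By \eqref{eq:sum}, some job of the first $n$ phases receives it with probability
\begin{equation}\label{eq:given}
\min\{1,\avg_Qc_{n\Delta}\}.
\end{equation}

If $Q$ is given to a job in channel $k$, take a grid of rectangles with one side $\ell w_k$ and a perpendicular side of length $2r$. Shift it uniformly at random, independently of everything else. The rectangles contained in $Q$ are \emph{$k$-tiles} of the job. They have diameter at most $3\ell$, so they cover $Q^\circ$. The \emph{core} of a tile is its copy scaled by $\delta$ about its centre. A configuration $p$ \emph{serves} a $k$-tile if $D_k(p)$ lies in its core.

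\begin{lemm}\label{lem:match}
Fix a job and put $N=h/(2r\ell)$. Depending on the tilings, one can choose at most $N$ configurations in $\supp\Pi$ so that the expected total area of the job's unserved tiles tends to $0$ as $s\to0$, uniformly in $r\le\ell/2$.
\end{lemm}

\begin{proof}
Channels with $w_k=0$ have no tiles and are ignored. Let $K$ be the number of other channels. We may assume $K\ge1$. Fix a small $\beta>0$. Implied constants may depend on the plan, the job, $m$ and $\delta$. They depend on $\beta$ only where indicated, and never on $s$ or $r$. Every $k$-tile has area $h|w_k|/N$.

\smallskip\noindent\textbf{Step 1: the number of tiles.} Let $n_k$ be the number of $k$-tiles. It is a sum of independent contributions from the cells, each at most $N|Q|/(h|w_k|)=O(s^2N)$. Hence
\begin{equation}\label{eq:count}
\E n_k\le\sum_Q\alpha_k(Q)\frac{N|Q|}{h|w_k|}=N,\qquad\operatorname{Var}n_k=O(s^2N^2).
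\end{equation}

\smallskip\noindent\textbf{Step 2: no channel determines another.} If $k\ne k'$, $Y$ is a Borel subset of a cell, and $Q'$ is a cell, then
\begin{equation}\label{eq:spread}
\Pi(D_k\in Y,\ D_{k'}\in Q')=O(s)\,|Y| .
\end{equation}
Let $k=(i,j,\gamma)$. Suppose first that $k'$ involves a label $l\notin\{i,j\}$. Given all noise variables except $\xi_l$, the event $D_{k'}\in Q'$ has probability $O(s^2)$. Since $\Pi(D_k\in Y)=O(|Y|)$, the claim follows.

Otherwise $k'=(i,j,\gamma')$ with $\gamma'\ne\gamma$, and $D_{k'}-D_k$ equals $(\gamma-\gamma')\xi_j$ plus a constant. The two events then confine $(\gamma-\gamma')\xi_j$ to a bounded number of planar sets of diameter $O(s)$. As $\gamma-\gamma'$ is a nonzero matrix, this has probability $O(s)$. Given $\xi_j$, the event $D_k\in Y$ has probability $O(|Y|)$. This proves \eqref{eq:spread}.

\smallskip\noindent\textbf{Step 3: a weighted hypergraph.} Call $z$ \emph{$k$-good} if $z\in Q^\circ$ for a cell $Q$ with $\avg_Qf_k\ge\beta$. For such a point, put
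\[
W_k(z)=\frac{\mathbf 1\{z\text{ lies in the core of a $k$-tile}\}}{\delta^2\alpha_k(Q)},
\]
and put $W_k(z)=0$ elsewhere. Then $\E W_k(z)=1$ at $k$-good points, and $W_k=O_\beta(1)$ everywhere. Moreover, $W_k(z)$ depends only on the random choices for channel $k$ and the cell of $z$.

The vertices of the hypergraph are the tiles, with tiles of different channels regarded as distinct. A tuple $e=(Y_k)_k$ with one tile from each channel has weight
\[
\omega(e)=N\int\prod_kW_k(D_kp)\,\mathbf 1\{D_kp\in Y_k\}\;d\Pi(p).
\]
The edges are the tuples of positive weight. For each edge, some $p\in\supp\Pi$ serves all its tiles. Since $f_k$ is bounded and has compact support, $D_k$ fails to be $k$-good with $\Pi$-probability $O(\beta+s)$. Independence of the channels gives
\begin{equation}\label{eq:total}
\E\sum_e\omega(e)=N\,\Pi(D_k\text{ is $k$-good for all }k)\ge N\bigl(1-O(\beta+s)\bigr).
\end{equation}
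Two tiles of the same channel have codegree zero. By \eqref{eq:spread}, a $k$-tile $Y$ and a tile of another channel have codegree $O_\beta(Ns|Y|)=O_\beta(s)$.

\smallskip\noindent\textbf{Step 4: degrees.} Condition on all tiles of channel $k$, and let $Y$ be one of them, in a cell $Q$. Its degree is
\[
\deg Y=\sum_{e\ni Y}\omega(e)=N\int_{\{D_kp\in Y\}}W_k(D_kp)\prod_{k'\ne k}W_{k'}(D_{k'}p)\;d\Pi(p).
\]
This is zero if $\avg_Qf_k<\beta$. Otherwise, as $f_k$ is Lipschitz, its conditional mean is at most
\[
\frac{N\,\delta^2|Y|\sup_Qf_k}{\delta^2\alpha_k(Q)}=\frac{\sup_Qf_k}{\avg_Qf_k}\le1+O_\beta(s).
\]
The products over $k'\ne k$ at two configurations $p,p'$ are independent unless $D_{k'}p$ and $D_{k'}p'$ share a cell for some $k'\ne k$. By \eqref{eq:spread}, the pairs for which this happens, and for which $D_kp,D_kp'\in Y$, have $\Pi\otimes\Pi$-measure $O(s|Y|^2)$. The conditional variance of $\deg Y$ is therefore $O_\beta(N^2s|Y|^2)=O_\beta(s)$. So the conditional mean of $(\deg Y-1)^+$ is $O_\beta(\sqrt s)$. With \eqref{eq:count}, we obtain
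\begin{equation}\label{eq:excess}
\E\sum_Y(\deg Y-1)^+=O_\beta(\sqrt s\,N),
\end{equation}
where the sum runs over the tiles of all channels.

\smallskip\noindent\textbf{Step 5: the matching.} Divide $\omega(e)$ by $\max\{1,\max_{Y\in e}\deg Y\}$. The result is a fractional matching with codegrees $O_\beta(s)$. The weight lost is at most
\[
\sum_e\omega(e)\sum_{Y\in e}\Bigl(1-\frac1{\deg Y}\Bigr)^+=\sum_Y(\deg Y-1)^+ .
\]
For small $s$, Kahn's theorem applies to every realisation. By \eqref{eq:total} and \eqref{eq:excess}, the size $X$ of a largest matching satisfies
\[
\E X\ge N\bigl(1-O(\beta)-O_\beta(\sqrt s)\bigr).
\]
Keep $\min\{X,\lfloor N\rfloor\}$ of its edges, and choose a serving configuration for each. The number of unserved $k$-tiles is at most $(n_k-X)+(n_k-\lfloor N\rfloor)^+$. By \eqref{eq:count}, the expectation of this bound is at most $N(O(\beta)+O_\beta(\sqrt s))+1$. Each tile has area $O(1/N)$, and $1/N=O(s^4)$. The expected unserved area is thus $O(\beta)+O_\beta(\sqrt s)$. As $\beta$ was arbitrary, the lemma follows.
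\end{proof}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:upper}}]
By Lemma \ref{lem:simple}, we may assume that the plan is simple. We fix $m$, $\delta$ and $\Delta$ first, then choose $s$, and finally let $r\to0$.

\smallskip\noindent\textbf{Fixing the tilings.} Let $G_{k,n}$ be the union of the sets $Q^\circ$ over all cells given, in channel $k$, to a job of the first $n$ phases. The function $c_{n\Delta}$ is Lipschitz, so \eqref{eq:given} shows that $\rho(G_{k,n})$ has mean $1-u(n\Delta)+O(s)$. It is a sum of independent terms of size $O(s^2)$, so its variance is $O(s^2)$. The numbers of jobs, channels and phases do not depend on $s$. By Lemma \ref{lem:match} and the inequalities of Markov and Chebyshev, we can fix $s$ so small that, for each $r\le\ell/2$, some realisation satisfies both of the following:
\begin{enumerate}[label=(\alph*)]
\item $\rho(G_{k,n})\ge1-u(n\Delta)-\delta$ for all $k$ and $n$;
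\item the unserved tiles of all jobs and channels have total area at most $\delta$.
\end{enumerate}
Fix this realisation and the chosen configurations.

\smallskip\noindent\textbf{The paths.} We define $x_1,\dots,x_m$ together, job by job. For each chosen configuration $p$ of a job, all labels make a simultaneous \emph{stroke} of duration $\ell$. Label $i$ moves at constant velocity between $p_i-\ell v_i/2$ and $p_i+\ell v_i/2$. Strokes are made alternately forwards and backwards, with all labels reversing together.

To order the strokes, partition the compact set $\supp\Pi$ into finitely many parts, within each of which every coordinate varies by at most $\delta\ell$. Their number does not depend on $r$. Treat the parts one at a time. Because the strokes alternate, a transition within a part takes time at most $\delta\ell$. Every other transition, including the first, takes bounded time. Labels that arrive early wait. A job thus takes time at most
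\[
(1+\delta)N\ell+O(1)=(1+\delta)\frac h{2r}+O(1).
\]
For small $r$, phase $n$ is complete by scaled time $(1+\delta)n\Delta+\Delta$.

\smallskip\noindent\textbf{The swept set.} In channel $k=(i,j,\gamma)$, a stroke moves $x_i-\gamma x_j$ along a segment with midpoint $D_k(p)$ and vector $\pm\ell w_k$. The $r$-neighbourhood of this segment contains the translate of a $k$-tile centred at $D_k(p)$. If $p$ serves a tile, the stroke therefore sweeps at least a fraction $(1-\delta/2)^2\ge1-\delta$ of it.

For each cell contributing to $G_{k,n}$, select one job of the first $n$ phases to which it was given. That job's tiles in $Q$ cover $Q^\circ$ and have total area at most $|Q|$. The cells meeting $\supp\rho$ have bounded total area. By (a) and (b), the set swept by $x_i-\gamma x_j$ in the first $n$ phases has $\rho$-measure at least
\[
1-u(n\Delta)-C\delta ,
\]
where $C$ depends only on $\rho$.

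\smallskip\noindent\textbf{The strategy.} Each player draws a uniform label and follows its path. With probability $1-1/m$, the labels $i,j$ of players 1 and 2 differ. The relative path is then
\[
\gamma_1(x_i-\gamma_1^{-1}\gamma_2x_j)\quad\text{if }i<j,\qquad-\gamma_2(x_j-\gamma_2^{-1}\gamma_1x_i)\quad\text{if }i>j .
\]
In either case, it is the image of the curve of a channel under an isometry that preserves $\rho$.

Given $t\le T$, take the largest $n$ with $(1+\delta)n\Delta+\Delta\le t$, or $n=0$ if there is none. Then $t-n\Delta\le\delta T+3\Delta$. Since $u$ is $2\|\rho\|_\infty$-Lipschitz,
\[
\Prob(2r\tau>t)\le u(t)+\frac1m+C\delta+2\|\rho\|_\infty(\delta T+3\Delta).
\]
The error is at most $\varepsilon$ if $m$ is large and $\delta,\Delta$ are small.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:limit}}]
Consider the lottery with a position uniform on a large centred disc, or on the torus, and an independent velocity uniform on the unit circle. Its sweep density is at least $1/T_0$ on $\supp\rho$, for some finite $T_0$. Hence $V\le T_0$.

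\smallskip\noindent\textbf{Upper bound.} Take a plan with $J=\int_0^\infty u<\infty$, and fix $T,\varepsilon>0$. The players follow the strategy of Lemma \ref{lem:upper} until scaled time $T$. They then retrace their steps, and are back at their starting points at scaled time $2T$. After that they play independent rounds. In each round, a player tosses a fair coin and either waits or makes a closed tour that passes within $r$ of every point of a centred disc containing $\supp\rho$. A round has bounded scaled length and succeeds with probability at least $1/2$. So, for a constant $C'$ depending only on $\rho$,
\[
\limsup_{r\to0}2r\Rs(r)\le J+\varepsilon T+(u(T)+\varepsilon)(T+C').
\]
As $u$ is nonincreasing and integrable, $Tu(T)\to0$. Letting $\varepsilon\to0$ and then $T\to\infty$ gives the bound $J$. Taking the infimum over plans gives the bound $V$.

\smallskip\noindent\textbf{Lower bound.} It suffices to consider strategies with $2r\E\tau\le V+1$. For small $r$, Lemma \ref{lem:lower} gives a plan with
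\[
\int_0^Tu\le2r\E\tau+\varepsilon T,\qquad u(T)\le\frac{V+1}T+\varepsilon .
\]
After time $T$, continue with the lottery from the first paragraph. The failure function then vanishes from time $T+T_0$ on. Therefore
\[
V\le2r\E\tau+\varepsilon T+T_0\Bigl(\frac{V+1}T+\varepsilon\Bigr).
\]
Take the infimum over strategies, and let $r\to0$, $\varepsilon\to0$ and $T\to\infty$, in this order.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:uniform}}]
By \eqref{eq:basic}, every plan has $u(t)\ge(1-4t/(\pi A))^+$. We exhibit plans with equality. Then $V=\pi A/8$, and Proposition \ref{prop:limit} gives the value. The claims about deadlines follow from Lemmas \ref{lem:lower} and \ref{lem:upper}, with $\varepsilon$ tending to zero slowly as $r\to0$.

\smallskip\noindent\textbf{Torus.} At all times, let the position be uniform and the velocity independent and uniform on the unit circle. Then $c_t=4t/(\pi A)$ everywhere.

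\smallskip\noindent\textbf{Disc.} Let $A=\pi R^2$. For $0<b\le R$, let $\nu^b$ be the law of $(bv/2,v)$, with $v$ uniform on the unit circle. It is invariant under all of $O(2)$. For two independent draws, $|v-v'|=2\sin\phi$ with $\phi$ uniform on $[0,\pi/2]$. The displacement has length $b\sin\phi$ and a uniform direction. A change of variables shows that $H_{\nu^b}$ has density
\[
g_b(z)=\frac{2}{\pi^2\,b\sqrt{b^2-|z|^2}}\quad\text{for }|z|<b,
\]
and zero elsewhere. Its total mass is $4/\pi$. Let $b$ increase from $0$ to $R$ according to
\[
dt=\frac{\pi b^2}{\sqrt{R^2-b^2}}\,db .
\]
This takes total time $T^*=\pi^2R^2/4=\pi A/4$. For $|z|<R$,
\[
c_{T^*}(z)=\frac2\pi\int_{|z|}^R\frac{b\,db}{\sqrt{(R^2-b^2)(b^2-|z|^2)}}=1 .
\]
For $t\le T^*$, the function $c_t$ is therefore at most one, vanishes outside the disc, and has integral $4t/\pi$. So $u(t)=1-4t/(\pi A)$. The plan may continue arbitrarily after $T^*$.
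\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{prop:price}}]
The bound $\mathcal P\ge\pi/2$ is \eqref{eq:basic}, and the disc is covered by Proposition \ref{prop:uniform}. For $\kappa\in\{2,3\}$, put $\lambda_\kappa=\sqrt{2(1-1/\kappa)}$. Thus $2/\lambda_2=2$ and $2/\lambda_3=\sqrt3$. Let $G_2$ and $G_3$ be the groups generated by the rotations through $\pi$ and $\pi/3$, respectively.

\smallskip\noindent\textbf{Upper bounds.} We show that $V\le I/\lambda_\kappa$ if $\rho$ is $G_\kappa$-invariant. Identify the plane with $\mathbb C$. For $z\ne0$, consider the lottery with $\kappa$ equally likely outcomes. The positions are $0,z$ if $\kappa=2$, and $0,z,e^{i\pi/3}z$ if $\kappa=3$. The velocities are the $\kappa$-th roots of unity. Its sweep measure has mass $\lambda_\kappa$ and is uniform on the $G_\kappa$-orbit of $z$.

Fix $\delta>0$. Using the level sets of $\rho$, choose increasing $G_\kappa$-invariant Borel sets $E_n$ with $|E_n|=n\delta$ and $\rho(E_n)=1-\Psi(n\delta)$. On the time interval $[n\delta/\lambda_\kappa,(n+1)\delta/\lambda_\kappa)$, use the lottery for $z(t)$, where $z(\cdot)$ is a Borel map that carries the uniform distribution on this interval to the uniform distribution on $E_{n+1}\setminus E_n$. The interval adds coverage density one on $E_{n+1}\setminus E_n$. Part of the interval adds a smaller measure, which therefore also has a density. This is a plan, and
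\[
\int_0^\infty u\le\frac\delta{\lambda_\kappa}\sum_{n\ge0}\Psi(n\delta)\le\frac{I+\delta}{\lambda_\kappa}.
\]

\smallskip\noindent\textbf{Lower bounds.} Put $E=\supp\rho$, and call two points adjacent if their difference lies in $E$. In case (ii), no three points are pairwise adjacent, as one sees by ordering their first coordinates. In the annulus case of (iii), no four are. Indeed, among any four distinct points, some three form an angle of at least $\pi/2$, so the largest distance is at least $\sqrt2$ times the smallest. Thus at most $\kappa$ points are pairwise adjacent, with $\kappa=2$ and $\kappa=3$ respectively, and $0\notin E$.

We claim that $H_\nu(E)\le\lambda_\kappa$ for every lottery. The empirical measure $\hat\nu$ of $n$ draws from $\nu$ has $\E H_{\hat\nu}(E)=(1-1/n)H_\nu(E)$, so it is enough to treat lotteries with finite support. Here we use the argument of \citet{ms65}. If two outcomes have nonadjacent positions, $H_\nu(E)$ is an affine function of the mass moved from one to the other. One of them can thus be removed without decreasing $H_\nu(E)$. Repeating this leaves at most $\kappa$ outcomes. Two independent draws then differ with probability at most $1-1/\kappa$, and $\E|v-v'|^2\le2$. By the Cauchy--Schwarz inequality, $\E|v-v'|\le\lambda_\kappa$, which proves the claim.

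Every plan therefore has $\int_Ec_t\le\lambda_\kappa t$. Hence $u(t)\ge\Psi(\lambda_\kappa t)$ and $V\ge I/\lambda_\kappa$.
\end{proof}

\section{Additional Results}\label{app:add}

With a common compass, distinguishable players act like one searcher of speed two looking for a fixed target. The following consequence is standard in search theory \citep{alperngal}. We include it because it defines the benchmark for Proposition \ref{prop:price}.

\begin{result}\label{res:asym}
With a common compass, $2r\Ra(r)\to I/2$.
\end{result}

\begin{proof}
By \eqref{eq:tube}, the area swept by scaled time $t$ is at most $2t+\pi r^2$. So $\Prob(2r\tau>t)\ge\Psi(2t+\pi r^2)$, and integration gives the lower bound.

For the upper bound, take $y=-x$, so that the relative path can be any curve of speed at most two. Divide $M$ into cells as before, and let $\rho_s$ equal the average of $\rho$ on each cell. Sweep the cells that meet $\supp\rho$ by parallel strokes, in decreasing order of $\rho_s$. Each takes scaled time $|Q|/2+o(1)$ as $r\to0$. After $n$ cells, the failure probability is at most $\Psi(n|Q|)+\|\rho-\rho_s\|_1$. The total area of these cells is bounded, so
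\[
\limsup_{r\to0}2r\Ra(r)\le I/2+O\bigl(s^2+\|\rho-\rho_s\|_1\bigr).
\]
Now let $s\to0$.
\end{proof}

Distinguishable players do strictly worse if they cannot tell a direction from its opposite.

\begin{result}\label{res:sign}
If $\Gamma$ contains the rotation by $\pi$, then $\liminf_{r\to0}2r\Ra(r)\ge I/\sqrt2$.
\end{result}

\begin{proof}
The velocities $\gamma_1x'$ and $\gamma_2y'$ are independent with mean zero, so $\E|d'|\le(\E|d'|^2)^{1/2}\le\sqrt2$ at almost every time. By \eqref{eq:tube}, the expected area swept by scaled time $t$ is at most $\sqrt2\,t+\pi r^2$. As $\Psi$ is convex and nonincreasing, $\Prob(2r\tau>t)\ge\Psi(\sqrt2\,t+\pi r^2)$. Integrate over $t$.
\end{proof}

The isometry group of a flat torus always contains this rotation. With a uniform start and no information beyond the shape of the torus, Proposition \ref{prop:uniform} and Result \ref{res:sign} thus show that symmetry costs a factor of at most $\pi\sqrt2/4<1.12$ in the limit.

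\end{document}
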